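\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the Hopf lemma]{A short proof of the Hopf lemma for the Schr\"odinger operator}
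\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hopf lemma of Ponce and Wilmet for \(-\Delta + V\), where \(V\) is any nonnegative function in \(L^1_\loc(\Omega)\).
The normal derivative at \(a \in \partial\Omega\) of a solution of the Dirichlet problem is controlled by the distance from its datum to \((-\Delta + V)C_c^\infty(\Omega)\), in the \(L^1\) norm weighted by the Poisson kernel at \(a\).
By the Hahn--Banach theorem, the closure of this subspace has codimension one if the Dirac measure \(\delta_a\) is an admissible boundary datum, and codimension zero otherwise.
This yields the Hopf lemma, the fact that the set where the Poisson representation formula holds is the same for all nontrivial nonnegative data, and the characterization of the admissible nonnegative boundary measures.
\end{abstract}

\maketitle

\section{Introduction and main results}

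Let \(\Omega \subset \R^N\) be a smooth bounded domain, with inward unit normal \(n\), and let \(V \in L^1_\loc(\Omega)\) be nonnegative.
We write \(\cL = -\Delta + V\).
For each \(f \in L^\infty(\Omega)\), exactly one function \(\zeta_f \in W_0^{1,2}(\Omega) \cap L^2(\Omega; V \dd x)\) satisfies
\[
\cL \zeta_f = f \quad \text{in the sense of distributions in \(\Omega\),}
\]
and it depends linearly on \(f\).
For bounded \(V\), the Hopf lemma says that \(\partial \zeta_f / \partial n\) is positive on \(\partial\Omega\) as soon as \(f \ge 0\) and \(f \not\equiv 0\).
Ponce and Wilmet~\cite{PW} determined what remains of this property for a general \(V\).
Our purpose is to give a simpler proof of their three theorems, which we now state.

The function \(\zeta_f\) may be discontinuous, so one works with its precise representative \(\widehat{\zeta_f}(x)\), the limit of its averages over the balls \(B_r(x)\) as \(r \to 0\).
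The \emph{classical normal derivative} at \(a \in \partial\Omega\) is
\[
\frac{\partial \widehat{\zeta_f}}{\partial n}(a) = \lim_{t \downarrow 0} \frac{\widehat{\zeta_f}(a + tn)}{t},
\]
when this limit exists.
Denote by \(K_a\) the Poisson kernel of \(-\Delta\) with pole \(a\).
The \emph{Poisson representation formula} is the identity
\begin{equation}
\label{eq:poisson}
\frac{\partial \widehat{\zeta_f}}{\partial n}(a) = I_a(f),
\quad \text{where} \quad
I_a(f) \coloneqq \int_\Omega K_a \, (f - V \zeta_f) \dd x.
\end{equation}
Let \(\cN\) be the set of points \(a \in \partial\Omega\) at which, for \(f \equiv 1\), the derivative exists and \eqref{eq:poisson} holds.
The first theorem says that any other nontrivial nonnegative datum defines the same set.

\begin{theorem}
\label{thm:universal}
Let \(f \in L^\infty(\Omega)\) with \(f \ge 0\) and \(f \not\equiv 0\).
A point \(a \in \partial\Omega\) belongs to \(\cN\) if and only if \(\partial \widehat{\zeta_f}(a) / \partial n\) exists and is given by \eqref{eq:poisson}.
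\end{theorem}

The sign of the normal derivative is governed by the problem
\begin{equation}
\label{eq:bvp}
\left\{
\begin{aligned}
-\Delta v + V v &= 0 && \text{in \(\Omega\),} \\
v &= \nu && \text{on \(\partial\Omega\),}
\end{aligned}
\right.
\end{equation}
where \(\nu\) is a finite Borel measure on \(\partial\Omega\).
Write \(d_{\partial\Omega}\) for the distance to the boundary, and \(C_0^\infty(\cl\Omega)\) for the space of functions in \(C^\infty(\cl\Omega)\) that vanish on \(\partial\Omega\).

\begin{definition}
A \emph{distributional solution} of \eqref{eq:bvp} is a function \(v \in L^1(\Omega)\) with \(Vv \in L^1(\Omega; d_{\partial\Omega} \dd x)\) and
\begin{equation}
\label{eq:weak}
\int_\Omega v \, \cL\zeta \dd x = \int_{\partial\Omega} \frac{\partial \zeta}{\partial n} \dd\nu
\quad \text{for every \(\zeta \in C_0^\infty(\cl\Omega)\).}
\end{equation}
The \emph{exceptional set} \(\Sigma\) consists of those \(a \in \partial\Omega\) such that no distributional solution exists for \(\nu = \delta_a\).
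\end{definition}

The main result of \cite{PW} is the following Hopf lemma.

\begin{theorem}
\label{thm:hopf}
Let \(f \in L^\infty(\Omega)\) with \(f \ge 0\) and \(f \not\equiv 0\), and let \(a \in \cN\).
Then
\[
\frac{\partial \widehat{\zeta_f}}{\partial n}(a) > 0
\quad \text{if and only if} \quad a \notin \Sigma.
\]
\end{theorem}

The third theorem goes back, for locally bounded potentials, to V\'eron and Yarur~\cite{VY}.

\begin{theorem}
\label{thm:measures}
Let \(\nu\) be a nonnegative finite Borel measure on \(\partial\Omega\).
A distributional solution of \eqref{eq:bvp} exists if and only if \(\nu(\Sigma) = 0\).
\end{theorem}

The proofs in \cite{PW} approximate \(V\) by bounded potentials.
This produces an auxiliary normal derivative and an associated notion of duality solution.
Duality solutions are then compared with distributional ones by means of a defect measure on \(\partial\Omega\) and an inverse maximum principle.
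Theorem~\ref{thm:universal} needs a separate argument, which uses the Brezis--Lieb lemma and a comparison estimate of Orsina and Ponce~\cite{OP}.
The sequel \cite{PW2} builds on the same construction.

We replace these steps by one application of the Hahn--Banach theorem.
Subtracting \(\cL\varphi\) from \(f\), with \(\varphi \in C_c^\infty(\Omega)\), does not change the solution near \(\partial\Omega\).
It follows that both sides of \eqref{eq:poisson} vanish when \(f\) lies in the closure of \(\cL(C_c^\infty(\Omega))\) in \(L^1(\Omega; K_a \dd x)\).
The annihilator of this subspace consists of the solutions of \(\cL v = 0\) with \(\abs{v} \le C K_a\), and each of them solves \eqref{eq:bvp} with a multiple of \(\delta_a\).
The closure is thus the whole space if \(a \in \Sigma\), and a hyperplane otherwise.
Theorems~\ref{thm:universal} and~\ref{thm:hopf} both follow from this alternative.

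The ingredients have well-known precedents.
Describing the annihilator of \(\cL(C_c^\infty)\) through Kato's inequality is the method of Kato's proof of essential self-adjointness~\cite{Kato}.
The correspondence between solutions of \(\cL v = 0\) and harmonic functions used in Section~\ref{sec:bvp} is standard in potential theory; see Grigor'yan and Hansen~\cite{GH}, and Ancona~\cite{Ancona2012} for a study of \(\Sigma\) when \(V \le C/d_{\partial\Omega}^2\).
The idea of representing a normal derivative by the kernel \(P_a\) below comes from \cite{PW}.
We use no result of \cite{PW}; the potential theory we quote is classical and concerns only the Laplacian.

Section~\ref{sec:estimate} contains the estimate of the normal derivative, and Section~\ref{sec:bvp} identifies the annihilator.
We prove Theorems~\ref{thm:universal} and~\ref{thm:hopf} in Section~\ref{sec:hopf}, and Theorem~\ref{thm:measures} in Section~\ref{sec:measures}.

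\section{Absorption estimate weighted by the Poisson kernel}
\label{sec:estimate}

The goal of this section is the following weighted form of the usual absorption estimate \(\norm{V \zeta_f}_{L^1(\Omega)} \le \norm{f}_{L^1(\Omega)}\).

\begin{proposition}
\label{prop:estimate}
For every \(f \in L^\infty(\Omega)\), \(\varphi \in C_c^\infty(\Omega)\) and \(a \in \partial\Omega\),
\[
\limsup_{t \downarrow 0} \frac{\abs{\widehat{\zeta_f}(a + tn)}}{t}
+ \int_\Omega K_a V \abs{\zeta_f - \varphi} \dd x
\le \int_\Omega K_a \abs{f - \cL\varphi} \dd x.
\]
\end{proposition}

We first recall what we need about the Laplacian; see \cite[Chapters~3 and~4]{AG} and \cite[Chapter~1]{MV}.
Let \(G\) be the Green function of \(-\Delta\) on \(\Omega\), and set
\[
Gg(x) = \int_\Omega G(x,y) g(y) \dd y,
\qquad
K\nu(x) = \int_{\partial\Omega} K_a(x) \dd\nu(a).
\]
The function \(\theta \coloneqq G1\) belongs to \(C_0^\infty(\cl\Omega)\), is comparable to \(d_{\partial\Omega}\), and has \(\partial\theta/\partial n > 0\).
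By symmetry of \(G\) we have \(\int_\Omega G\abs{g} \dd x = \int_\Omega \abs{g} \theta \dd x\), and \(-\Delta Gg = g\) whenever this quantity is finite.
If moreover \(g \ge 0\), then \(Gg\) is superharmonic, so it is the limit of its averages at every point.
We also use the following four facts.

\begin{enumerate}[(a)]
\item \emph{Poisson kernel.}
The function \(K_a\) is positive and harmonic, and it is the locally uniform limit of \(G(a + tn, \cdot)/t\) as \(t \downarrow 0\).
One has
\[
\lim_{t \downarrow 0} \frac{Gg(a + tn)}{t} = \int_\Omega K_a \, g \dd x
\]
for bounded \(g\) and for integrable \(g\) with compact support, hence for every \(g \in L^1(\Omega)\) that is bounded near \(\partial\Omega\).

\item \emph{Riesz decomposition.}
If \(s, g \in L^1_\loc(\Omega)\) satisfy \(-\Delta s \ge g \ge 0\) and \(s \ge -C\theta\), then \(s \ge Gg\) almost everywhere.
Indeed, \(s \ge 0\) by the minimum principle, so \(s\) is the Green potential of the measure \(-\Delta s\) plus a nonnegative harmonic function.

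\item \emph{Herglotz theorem.}
Each nonnegative harmonic function equals \(K\nu\) for a unique finite measure \(\nu \ge 0\).
In particular, a harmonic function \(h\) with \(\abs{h} \le C K_a\) is a multiple of \(K_a\), because the measures representing \(CK_a + h\) and \(CK_a - h\) add up to \(2C\delta_a\).

\item \emph{Kato's inequality} \cite{Kato}.
If \(w\) and \(\Delta w\) belong to \(L^1_\loc(\Omega)\), then \(\Delta \abs{w} \ge (\sgn w) \Delta w\) in the sense of distributions.
\end{enumerate}

One comparison lemma serves both this section and the next.

\begin{lemma}
\label{lem:comparison}
Let \(h \ge 0\) be harmonic in \(\Omega\) and let \(g \in L^1(\Omega)\).
If \(w\) is measurable, \(\abs{w} \le h + C\theta\) for some constant \(C\), and \(\cL w = g\) in the sense of distributions, then
\[
\abs{w} + G(V\abs{w}) \le h + G\abs{g} \quad \text{almost everywhere on \(\Omega\).}
\]
\end{lemma}

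\begin{proof}
Since \(w\) is locally bounded, \(\Delta w = Vw - g \in L^1_\loc(\Omega)\), and (d) gives \(\Delta\abs{w} \ge V\abs{w} - \abs{g}\).
Thus \(s = h + G\abs{g} - \abs{w}\) satisfies \(-\Delta s \ge V\abs{w}\) and \(s \ge -C\theta\).
By (b), \(s \ge G(V\abs{w})\).
\end{proof}

The lemma applies to \(w = \zeta_f\) with \(h = 0\).
Indeed, \(\abs{\zeta_f} - \norm{f}_{L^\infty} \theta\) belongs to \(W_0^{1,2}(\Omega)\) and is subharmonic by (d), so it is nonpositive.
We obtain, almost everywhere,
\begin{equation}
\label{eq:green}
\abs{\zeta_f} + G(V\abs{\zeta_f}) \le G\abs{f} \le \norm{f}_{L^\infty} \theta
\quad \text{and} \quad
\zeta_f = G(f - V\zeta_f).
\end{equation}
The identity holds because the difference of its two sides is harmonic and bounded by a multiple of \(\theta\).
It shows that \(\widehat{\zeta_f}\) is defined at every point of \(\Omega\).

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
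Apply Lemma~\ref{lem:comparison} with \(w = \zeta_f - \varphi\), \(g = f - \cL\varphi\) and \(h = 0\).
Averaging the conclusion over \(B_r(x)\) and letting \(r \to 0\), we get
\[
\abs{\widehat{\zeta_f}(x) - \varphi(x)} + G(V\abs{w})(x) \le G\abs{g}(x)
\quad \text{for every \(x \in \Omega\).}
\]
Take \(x = a + tn\), divide by \(t\), and let \(t \downarrow 0\).
In the first term, \(\varphi(a + tn) = 0\) for small \(t\).
Fatou's lemma applies to the second term.
Fact (a) applies to the right-hand side, since \(g\) is integrable and equals \(f\) near \(\partial\Omega\).
\end{proof}

The choice \(\varphi = 0\) gives
\begin{equation}
\label{eq:absorption}
\int_\Omega K_a V \abs{\zeta_f} \dd x
\le \int_\Omega K_a \abs{f} \dd x
\le \norm{f}_{L^\infty} \frac{\partial\theta}{\partial n}(a).
\end{equation}
Hence the integral \(I_a(f)\) converges absolutely, it is a bounded Borel function of \(a\), and it is nonnegative when \(f \ge 0\).

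\section{Solutions dominated by the Poisson kernel}
\label{sec:bvp}

We begin by writing \eqref{eq:bvp} as an integral equation.
The elements of \(C_0^\infty(\cl\Omega)\) are the functions \(\zeta = G\psi\) with \(\psi \in C^\infty(\cl\Omega)\).
If \(v\) and \(Vv\theta\) are integrable, then by (a) and Fubini's theorem the two sides of \eqref{eq:weak} equal \(\int_\Omega (v + G(Vv)) \psi \dd x\) and \(\int_\Omega (K\nu) \psi \dd x\).
Such a function \(v\) is therefore a distributional solution of \eqref{eq:bvp} if and only if
\begin{equation}
\label{eq:integral}
v + G(Vv) = K\nu \quad \text{almost everywhere on \(\Omega\).}
\end{equation}

\begin{proposition}
\label{prop:reciprocity}
If \(v\) is a distributional solution of \eqref{eq:bvp}, then
\[
\int_\Omega v f \dd x = \int_{\partial\Omega} I_a(f) \dd\nu(a)
\quad \text{for every \(f \in L^\infty(\Omega)\).}
\]
In particular, \eqref{eq:bvp} has at most one distributional solution.
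\end{proposition}

\begin{proof}
By \eqref{eq:green} and the symmetry of \(G\),
\[
\int_\Omega G(Vv) \, (f - V\zeta_f) \dd x = \int_\Omega V v \, \zeta_f \dd x.
\]
Fubini's theorem applies here because \(G(\abs{f} + V\abs{\zeta_f}) \le 2\norm{f}_{L^\infty}\theta\) and \(Vv\theta\) is integrable.
Multiplying \eqref{eq:integral} by \(f - V\zeta_f\) and integrating, we thus find
\[
\int_\Omega v f \dd x
= \int_\Omega (K\nu) (f - V\zeta_f) \dd x
= \int_{\partial\Omega} I_a(f) \dd\nu(a),
\]
where the last exchange of integrals is justified by \eqref{eq:absorption}.
\end{proof}

For \(a \in \partial\Omega \setminus \Sigma\), let \(P_a\) be the distributional solution of \eqref{eq:bvp} with \(\nu = \delta_a\).
For \(a \in \Sigma\), set \(P_a = 0\).

\begin{proposition}
\label{prop:dominated}
Let \(a \in \partial\Omega\).
If \(v\) is measurable, \(\abs{v} \le C K_a\) for some constant \(C\), and \(\cL v = 0\) in the sense of distributions in \(\Omega\), then \(v\) is a multiple of \(P_a\).
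\end{proposition}

\begin{proof}
Lemma~\ref{lem:comparison} with \(h = CK_a\) and \(g = 0\) gives
\[
\abs{v} + G(V\abs{v}) \le C K_a.
\]
Integrating over \(\Omega\), we see that \(v\) and \(Vv\theta\) are integrable.
The function \(v + G(Vv)\) is then harmonic, and its absolute value is at most \(CK_a\).
By (c), it equals \(cK_a\) for some \(c \in \R\).
By \eqref{eq:integral}, \(v\) is a distributional solution of \eqref{eq:bvp} with \(\nu = c\delta_a\).
If \(c = 0\), uniqueness gives \(v = 0\).
If \(c \ne 0\), then \(a \notin \Sigma\) and \(v/c = P_a\).
\end{proof}

\section{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:hopf}}
\label{sec:hopf}

Both theorems follow from the next statement, in which \(f\) may change sign.

\begin{proposition}
\label{prop:vanishing}
Let \(a \in \partial\Omega\) and \(f \in L^\infty(\Omega)\).
If \(\int_\Omega P_a f \dd x = 0\), then
\[
\lim_{t \downarrow 0} \frac{\widehat{\zeta_f}(a + tn)}{t} = 0
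\quad \text{and} \quad
I_a(f) = 0.
\]
\end{proposition}

\begin{proof}
The space \(L^1(\Omega; K_a \dd x)\) contains \(f\) and, since \(V \in L^1_\loc(\Omega)\), it also contains \(\cL(C_c^\infty(\Omega))\).
Every continuous linear functional on this space has the form \(g \mapsto \int_\Omega v g \dd x\) with \(\abs{v} \le CK_a\).
If the functional vanishes on \(\cL(C_c^\infty(\Omega))\), then \(\cL v = 0\) in the sense of distributions.
By Proposition~\ref{prop:dominated}, \(v\) is a multiple of \(P_a\), so the functional vanishes at \(f\) as well.
By the Hahn--Banach theorem, for every \(\varepsilon > 0\) there exists \(\varphi \in C_c^\infty(\Omega)\) such that
\[
\int_\Omega K_a \abs{f - \cL\varphi} \dd x \le \varepsilon.
\]
Proposition~\ref{prop:estimate} gives \(\limsup_{t \downarrow 0} \abs{\widehat{\zeta_f}(a + tn)}/t \le \varepsilon\).
Since \(K_a\) is harmonic, \(\int_\Omega K_a \Delta\varphi \dd x = 0\), and the same proposition gives
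\[
\abs{I_a(f)}
= \abs[\bigg]{\int_\Omega K_a (f - \cL\varphi) \dd x - \int_\Omega K_a V (\zeta_f - \varphi) \dd x}
\le 2\varepsilon.
\]
Let \(\varepsilon \to 0\).
\end{proof}

We also need the sign of \(P_a\).
As in \cite{PW}, it comes from the interior strong maximum principle of Ancona~\cite{Ancona1979} and Trudinger~\cite{Trudinger}.
For completeness we include the short argument, following Brezis and Ponce~\cite{BP}.

\begin{lemma}
\label{lem:positive}
If \(a \in \partial\Omega \setminus \Sigma\), then \(P_a > 0\) almost everywhere on \(\Omega\).
\end{lemma}

\begin{proof}
Write \(v = P_a\).
By Proposition~\ref{prop:reciprocity} and \eqref{eq:absorption}, \(\int_\Omega v f \dd x = I_a(f) \ge 0\) for all bounded \(f \ge 0\), so \(v \ge 0\).
By \eqref{eq:integral}, \(v \not\equiv 0\).

Let \(\varepsilon > 0\) and let \((\rho_k)\) be a sequence of mollifiers.
On any compact subset of \(\Omega\), and for large \(k\), the function \(w_k = \log(1 + \rho_k * v/\varepsilon)\) satisfies
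\[
\Delta w_k + \abs{\nabla w_k}^2 = \frac{\rho_k * (Vv)}{\varepsilon + \rho_k * v}.
\]
The right-hand side converges in \(L^1_\loc(\Omega)\) to \(Vv/(\varepsilon + v) \le V\).
Multiply by \(\varphi^2\), where \(\varphi \in C_c^\infty(\Omega)\), integrate by parts and use Young's inequality.
As \(k \to \infty\), this gives
\[
\int_\Omega \varphi^2 \abs{\nabla \log(1 + v/\varepsilon)}^2 \dd x
\le \int_\Omega \bigl(2V\varphi^2 + 4\abs{\nabla\varphi}^2\bigr) \dd x.
\]
Suppose that \(\{v = 0\}\) has positive measure.
Choose a smooth domain \(\omega \Subset \Omega\) that meets both \(\{v = 0\}\) and \(\{v > 0\}\) in sets of positive measure.
By the Poincar\'e inequality for functions vanishing on \(\omega \cap \{v = 0\}\), the functions \(\log(1 + v/\varepsilon)\) stay bounded in \(L^2(\omega)\) as \(\varepsilon \to 0\).
This is impossible, since they tend to \(+\infty\) on \(\{v > 0\}\).
\end{proof}

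\begin{proof}[Proof of Theorem~\ref{thm:universal}]
There exists \(\lambda > 0\) such that \(\int_\Omega P_a (f - \lambda) \dd x = 0\).
If \(a \in \Sigma\), any \(\lambda\) will do.
Otherwise take \(\lambda = \int_\Omega P_a f \dd x \big/ \int_\Omega P_a \dd x\), which is positive by Lemma~\ref{lem:positive}.
Proposition~\ref{prop:vanishing} applied to \(f - \lambda\) gives, by linearity,
\[
\widehat{\zeta_f}(a + tn) = \lambda \, \widehat{\zeta_1}(a + tn) + o(t)
\quad \text{and} \quad
I_a(f) = \lambda I_a(1).
\]
Hence \(\widehat{\zeta_f}(a + tn)/t \to I_a(f)\) if and only if \(\widehat{\zeta_1}(a + tn)/t \to I_a(1)\), that is, if and only if \(a \in \cN\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
We have
\begin{equation}
\label{eq:kernel}
I_a(g) = \int_\Omega P_a \, g \dd x
\quad \text{for every \(a \in \partial\Omega\) and \(g \in L^\infty(\Omega)\).}
\end{equation}
For \(a \notin \Sigma\) this is Proposition~\ref{prop:reciprocity}, and for \(a \in \Sigma\) both sides vanish by Proposition~\ref{prop:vanishing}.
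If \(a \in \cN\), Theorem~\ref{thm:universal} then gives
\[
\frac{\partial \widehat{\zeta_f}}{\partial n}(a) = \int_\Omega P_a f \dd x.
\]
This integral is zero when \(a \in \Sigma\), and it is positive when \(a \notin \Sigma\) by Lemma~\ref{lem:positive}.
\end{proof}

\begin{remark}
The proof gives slightly more than Theorem~\ref{thm:hopf}.
By Proposition~\ref{prop:vanishing}, one always has \(\Sigma \subset \cN\).
By \eqref{eq:kernel}, for \(f\) as in the theorem, the equivalence between \(I_a(f) > 0\) and \(a \notin \Sigma\) holds on all of \(\partial\Omega\).
\end{remark}

\section{Proof of Theorem~\ref{thm:measures}}
\label{sec:measures}

We superpose the functions \(P_a\), as is done in \cite{VY} for locally bounded potentials.
By \eqref{eq:kernel}, the map \(a \mapsto \int_\Omega P_a \, g \dd x\) is bounded and Borel for every \(g \in L^\infty(\Omega)\).
In particular \(\Sigma\), which is its zero set for \(g \equiv 1\), is a Borel set.
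Since \(P_a \ge 0\), the formula \(E \mapsto \int_{\partial\Omega} \int_E P_a \dd x \dd\nu(a)\) defines a finite, absolutely continuous measure on \(\Omega\).
By monotone convergence, its density \(v \ge 0\) satisfies
\begin{equation}
\label{eq:superposition}
\int_\Omega v g \dd x = \int_{\partial\Omega} \biggl( \int_\Omega P_a \, g \dd x \biggr) \dd\nu(a)
\end{equation}
for every measurable \(g \ge 0\), and hence for every measurable \(g\) with \(vg \in L^1(\Omega)\).

Taking \(g = \cL\theta = 1 + V\theta\) and using the definition of \(P_a\), we get
\[
\int_\Omega v (1 + V\theta) \dd x = \int_{\partial\Omega \setminus \Sigma} \frac{\partial\theta}{\partial n} \dd\nu < \infty.
\]
Every \(\zeta \in C_0^\infty(\cl\Omega)\) satisfies \(\abs{\cL\zeta} \le C(1 + V\theta)\) for some \(C\).
We may therefore take \(g = \cL\zeta\), which gives
\begin{equation}
\label{eq:reduced}
\int_\Omega v \, \cL\zeta \dd x = \int_{\partial\Omega \setminus \Sigma} \frac{\partial\zeta}{\partial n} \dd\nu.
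\end{equation}
If \(\nu(\Sigma) = 0\), then \(v\) is thus a distributional solution of \eqref{eq:bvp}.

Conversely, let \(w\) be a distributional solution of \eqref{eq:bvp}.
By Proposition~\ref{prop:reciprocity}, \eqref{eq:kernel} and \eqref{eq:superposition}, we have \(\int_\Omega w g \dd x = \int_\Omega v g \dd x\) for every \(g \in L^\infty(\Omega)\), so \(w = v\).
Subtracting \eqref{eq:reduced} from \eqref{eq:weak} with \(\zeta = \theta\), we obtain
\[
\int_\Sigma \frac{\partial\theta}{\partial n} \dd\nu = 0.
\]
Since \(\partial\theta/\partial n > 0\), it follows that \(\nu(\Sigma) = 0\). \qed

\end{document}
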